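\documentclass{amsart}
\usepackage{enumerate}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\M}{{\mathcal M}}
\newcommand{\N}{{\mathcal N}}

\numberwithin{equation}{section}

\begin{document}

\title[Johnson-Schechtman inequalities]{A short proof of the Johnson-Schechtman inequalities for noncommutative martingales}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short, self-contained proof of the disjointification inequalities of Jiao, Sukochev, Zanin and Zhou for noncommutative martingales in symmetric quasi-Banach spaces. Two explicit operators send the singular value function of a martingale to that of the disjoint sum of its differences, and back. Both inequalities then follow from the definition of an interpolation space of functions, and no noncommutative interpolation theorem is used. The same operators yield the $\Phi$-moment inequalities. We also give a direct proof that a two-sided inequality forces $E=L_2(0,1).$
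\end{abstract}

\maketitle

\section{Introduction}

Rosenthal's inequality \cite{R} computes the $L_p$-norm, $2<p<\infty,$ of a sum of independent mean zero random variables $f_k$ from their disjoint sum $\bigoplus_kf_k,$ a function on $(0,\infty).$ Johnson and Schechtman \cite{JS} found its form in every symmetric space $E$ on $(0,1)$ which contains some $L_p,$ $p<\infty$:
$$\Big\|\sum_kf_k\Big\|_E\approx_E\Big\|\bigoplus_kf_k\Big\|_{Z_E^2},\qquad \|h\|_{Z_E^2}:=\|\mu(h)\chi_{(0,1)}\|_E+\|h\|_{L_1+L_2}.$$
Here $\mu(h)$ is the decreasing rearrangement of $|h|.$ The symbols $\lesssim_E$ and $\approx_E$ denote one-sided and two-sided estimates whose constants depend on $E$ alone; without a subscript the constants are absolute. The assumption on $E$ was later relaxed by Astashkin and Sukochev \cite{AS}, and a free version is due to Sukochev and Zanin \cite{SZ}.

For martingale differences, one half of the equivalence survives on each side of $L_2.$ Classical martingales were treated in \cite{ASS,ASW}. The general result is the following theorem of Jiao, Sukochev, Zanin and Zhou \cite[Theorem 1.1]{JSZZ}, and our purpose is to simplify its proof. Throughout, $\M$ is a finite von Neumann algebra with a faithful normal tracial state $\tau.$ For martingale differences $(x_k)_{k\geq0}$ we write
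\begin{equation}\label{xX}
x=\sum_{k\geq0}x_k,\qquad X=\sum_{k\geq0}x_k\otimes e_k,
\end{equation}
where the first series is summed in $L_1(\M)$ and the $e_k$ are the unit vectors of $\ell_\infty.$

\begin{theorem}\label{main}
Suppose that $E$ is a symmetric quasi-Banach space on $(0,1)$ and that $x_k\in E(\M),$ $k\geq0,$ are martingale differences.
\begin{enumerate}[{\rm (i)}]
\item For $E\in Int(L_1(0,1),L_2(0,1))$ we have
$$\|x\|_{E(\M)}\lesssim_E\|X\|_{Z_E^2(\M\bar\otimes\ell_\infty)}.$$
\item For $E\in Int(L_2(0,1),L_\infty(0,1))$ we have
$$\|X\|_{Z_E^2(\M\bar\otimes\ell_\infty)}\lesssim_E\|x\|_{E(\M)}.$$
\end{enumerate}
\end{theorem}

The proof in \cite{JSZZ} starts from elementary endpoint bounds for the maps $X\mapsto x$ and $x\mapsto X.$ The work lies in two interpolation lemmas, one for each part. Each lemma requires an atomless algebra, reduces to self-adjoint elements, and cuts an operator into three pieces by a projection of trace one. Two pieces are estimated by hand. The third is handled by the theorem of Dodds, Dodds and de Pagter \cite[Theorem 3.2]{DDP}, which lifts interpolation from functions to operators. Later papers on martingale inequalities also quote such a lifting theorem \cite[Lemma 2.1]{RWX}, or use a description of interpolation spaces by $K$-functionals \cite[Section 2.2]{Ran}; see \cite{CSZ} for descriptions by majorization.

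We keep the endpoint bounds of \cite{JSZZ}, but we pass to functions first and cut afterwards. We write down operators $T$ and $R$ between function spaces which obey these bounds and satisfy
$$T\mu(X)=\mu(x),\qquad R\mu(x)=\mu(X).$$
The only cut left is that of $(0,\infty)$ at the point $1.$ Atoms and self-adjointness play no role, and there are no off-diagonal pieces. Since $E$ enters only through the definition of an interpolation space, the quasi-Banach case needs no extra care.

The idea of composing with contractions between an operator and its singular value function comes from \cite{DDP}, and in the commutative case from Calder\'on \cite{C}. In particular, the statement of our one tool, Lemma \ref{transport}, is a special case of their results. The point is that this special case suffices, and that a single Radon-Nikodym derivative proves it. Thus the whole argument, including this lemma, takes about a page.

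We also reprove two companions of Theorem \ref{main}. The first is \cite[Theorem 1.2]{JSZZ}, where $E$ is assumed to be a separable Banach space. The proof there uses classical martingales only, and rests on the characterization of the spaces in which the Haar system is unconditional. We test the hypothesis on anticommuting matrices instead.

\begin{theorem}\label{two sides}
Let $E\neq\{0\}$ be a symmetric quasi-Banach space on $(0,1).$ If $\|x\|_{E(\M)}\approx_E\|X\|_{Z_E^2(\M\bar\otimes\ell_\infty)}$ for all $\M$ and all finite sequences of martingale differences in $E(\M),$ then $E=L_2(0,1).$
\end{theorem}

The second is \cite[Theorem 1.6]{JSZZ}. The original proof of its part (ii) relies on the $\Phi$-moment inequality for martingale transforms \cite{BC}, which we do not need.

\begin{theorem}\label{modular}
Suppose that $\Phi$ is an Orlicz function and that $(x_k)_{k\geq0}$ are martingale differences.
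\begin{enumerate}[{\rm (i)}]
\item For $2$-concave $\Phi$ we have
$$\tau(\Phi(|x|))\lesssim\int_0^1\Phi(\mu(t,X))\,dt+\Phi(\|X\|_{L_1+L_2}).$$
\item For $2$-convex and $q$-concave $\Phi,$ $2<q<\infty,$ we have
$$\int_0^1\Phi(\mu(t,X))\,dt+\Phi(\|X\|_2)\lesssim_q\tau(\Phi(|x|)).$$
\end{enumerate}
\end{theorem}

Section \ref{norm section} contains the proofs of Theorems \ref{main} and \ref{two sides}, and Section \ref{modular section} that of Theorem \ref{modular}. We do not revisit the Burkholder-Gundy and Burkholder inequalities of \cite{JSZZ}; the latter were extended in \cite{RWX}.

\section{Preliminaries}

\subsection{Singular value function}
Let $(\N,\nu)$ be a von Neumann algebra with a faithful normal semifinite trace, and let $m$ be Lebesgue measure. The singular value function $\mu(a)$ of a $\nu$-measurable operator $a$ is the nonnegative, decreasing, right-continuous function on $(0,\infty)$ such that
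\begin{equation}\label{distribution}
m\{t:\mu(t,a)>s\}=\nu(\chi_{(s,\infty)}(|a|)),\quad s>0.
\end{equation}
We have $\|a\|_p=\|\mu(a)\|_p.$ If $a\in(L_1+L_2)(\N),$ then both sides of \eqref{distribution} are finite. These facts and H\"older's inequality can be found in \cite{FK}. Functions on an interval $I$ are included by taking $\N=L_\infty(I).$

\subsection{Symmetric operator spaces}
A quasi-Banach space $E$ of measurable functions is symmetric if $h\in E$ and $\mu(h')\leq\mu(h)$ imply $h'\in E$ and $\|h'\|_E\leq\|h\|_E.$ The space $E(\N)$ consists of the operators $a$ with $\mu(a)\in E,$ and $\|a\|_{E(\N)}=\|\mu(a)\|_E.$ The same convention defines $Z_E^2(\N)$ and $\|a\|_{L_1+L_2}.$

Every nonnegative decreasing function $g$ on $(0,\infty)$ satisfies the familiar estimate
\begin{equation}\label{tail}
\|g\chi_{(1,\infty)}\|_2\leq2\|g\|_{L_1+L_2}.
\end{equation}
Indeed, $g=h_1+h_2$ implies $g(t)\leq 2t^{-1}\|h_1\|_1+\mu(t/2,h_2)$ almost everywhere, and it remains to take norms in $L_2(1,\infty).$

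\subsection{Interpolation}
Let $1\leq p<q\leq\infty,$ and let all spaces be taken on $(0,1).$ The notation $E\in Int(L_p,L_q)$ means that $L_q\subset E\subset L_p$ and that every linear operator $Q$ which is bounded on $L_p$ and on $L_q$ is bounded on $E.$ As usual, the closed graph theorem makes the inclusions continuous and the bound uniform:
\begin{equation}\label{int}
\|Q\|_{E\to E}\lesssim_E\max\{\|Q\|_{L_p\to L_p},\|Q\|_{L_q\to L_q}\}.
\end{equation}
This applies to quasi-Banach spaces as well; see \cite[Theorem 1.7]{CSZ}.

\subsection{Orlicz functions}
An Orlicz function is a convex $\Phi:[0,\infty)\to[0,\infty)$ with $\Phi(0)=0$ and $\Phi(\infty)=\infty.$ It is $2$-convex if $\Phi(t^{1/2})$ is convex in $t,$ and then $\Phi(s)/s^2$ is nondecreasing. It is $q$-concave if $\Phi(t^{1/q})$ is concave in $t,$ and then $\Phi(cs)\leq c^q\Phi(s)$ for $c\geq1.$

\subsection{Noncommutative martingales}
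Let $\mathcal E_k,$ $k\geq0,$ be the trace preserving conditional expectations onto an increasing sequence of von Neumann subalgebras of $\M.$ Put $\mathcal E_{-1}=0$ and $d_k=\mathcal E_k-\mathcal E_{k-1}.$ Elements $x_k\in L_1(\M)$ are martingale differences if $d_kx_k=x_k$ for all $k.$ As in \cite{JSZZ}, consider the maps
$$S\Big(\sum_{k\geq0}y_k\otimes e_k\Big)=\sum_{k\geq0}d_ky_k,\qquad Dy=\sum_{k\geq0}d_ky\otimes e_k.$$
The $d_k$ are mutually orthogonal projections on $L_2(\M),$ and they have norm at most $2$ on $L_1(\M)$ and on $\M.$ Hence
\begin{equation}\label{endpoints}
\begin{aligned}
\|SY\|_1&\leq2\|Y\|_1,&\qquad\|SY\|_2&\leq\|Y\|_2,\\
\|Dy\|_\infty&\leq2\|y\|_\infty,&\|Dy\|_2&\leq\|y\|_2,
\end{aligned}
\end{equation}
and the series $SY$ converges in $L_1(\M)$ for every $Y\in(L_1+L_2)(\M\bar\otimes\ell_\infty).$

\section{Disjointification in symmetric operator spaces}\label{norm section}

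We begin with the map which carries an operator to an equimeasurable one.

\begin{lemma}\label{transport}
Let $(\N_1,\nu_1)$ and $(\N_2,\nu_2)$ be semifinite. If $a\in(L_1+L_2)(\N_1)$ and $b\in(L_1+L_2)(\N_2)$ satisfy $\mu(a)=\mu(b),$ then there is a linear map $U_{a\to b}:(L_1+L_2)(\N_1)\to(L_1+L_2)(\N_2)$ such that
$$U_{a\to b}\,a=b,\qquad\|U_{a\to b}\,y\|_p\leq\|y\|_p,\quad p=1,2,\infty.$$
\end{lemma}

\begin{proof}
Let $a=u|a|$ and $b=v|b|$ be the polar decompositions. By \eqref{distribution}, the formula $\lambda(B)=\nu_1(\chi_B(|a|))=\nu_2(\chi_B(|b|))$ defines one Borel measure on $(0,\infty),$ finite on each interval $(\varepsilon,\infty).$ For $y\in(L_1+L_2)(\N_1),$ the set function
$$B\mapsto\nu_1(\chi_B(|a|)u^*y)$$
is a complex measure on each such interval, and it vanishes on $\lambda$-null sets. Let $\psi_y$ be its density with respect to $\lambda,$ put $\psi_y(0)=0,$ and define
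$$U_{a\to b}\,y=v\,\psi_y(|b|).$$
Let $p'$ be the exponent conjugate to $p.$ For every simple function $\varphi$ vanishing near $0,$ H\"older's inequality gives
$$\Big|\int\varphi\,\psi_y\,d\lambda\Big|=|\nu_1(\varphi(|a|)u^*y)|\leq\|\varphi\|_{L_{p'}(\lambda)}\|y\|_p.$$
Therefore $\|U_{a\to b}\,y\|_p=\|\psi_y\|_{L_p(\lambda)}\leq\|y\|_p.$ Finally, $u^*a=|a|,$ so $\psi_a(s)=s$ and $U_{a\to b}\,a=v|b|=b.$
\end{proof}

Let $x$ and $X$ be as in \eqref{xX}. From now on, $f=\mu(x)$ is regarded as a function on $(0,1),$ and $g=\mu(X)$ as a function on $(0,\infty).$

\begin{proposition}\label{operators}
Let $(x_k)_{k\geq0}$ be martingale differences.
\begin{enumerate}[{\rm (i)}]
\item If $X\in(L_1+L_2)(\M\bar\otimes\ell_\infty),$ then the sum $x$ exists, and there is a linear map $T:(L_1+L_2)(0,\infty)\to L_1(0,1)$ with
$$Tg=f,\qquad\|T\|_{L_1\to L_1}\leq2,\qquad\|T\|_{L_2\to L_2}\leq1.$$
\item If $x\in L_2(\M),$ then there is a linear map $R:L_2(0,1)\to L_2(0,\infty)$ with
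$$Rf=g,\qquad\|R\|_{L_\infty\to L_\infty}\leq2,\qquad\|R\|_{L_2\to L_2}\leq1.$$
\end{enumerate}
\end{proposition}

\begin{proof}
We have $SX=x$ in the first case and $Dx=X$ in the second. By \eqref{endpoints} and Lemma \ref{transport}, we may take
\[T=U_{x\to f}\,S\,U_{g\to X},\qquad R=U_{X\to g}\,D\,U_{f\to x}.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
In each part we may assume that the right hand side is finite, so the corresponding part of Proposition \ref{operators} applies.

(i) Write $f=T(g\chi_{(0,1)})+T(g\chi_{(1,\infty)}).$ For the first term, apply \eqref{int} to the restriction of $T$ to $L_1(0,1).$ For the second, use $L_2(0,1)\subset E.$ We obtain $f\in E$ and, by \eqref{tail},
$$\|f\|_E\lesssim_E\|g\chi_{(0,1)}\|_E+\|g\chi_{(1,\infty)}\|_2\leq2\|g\|_{Z_E^2}.$$

(ii) Applying \eqref{int} to $h\mapsto\chi_{(0,1)}Rh,$ we obtain $\|g\chi_{(0,1)}\|_E\lesssim_E\|f\|_E.$ Since $E\subset L_2(0,1),$ we also have $\|g\|_{L_1+L_2}\leq\|g\|_2\leq\|f\|_2\lesssim_E\|f\|_E.$ The sum of these two estimates is the assertion.
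\end{proof}

The main theorem is now proved. For Theorem \ref{two sides} we use the Jordan-Wigner matrices; the associated Clifford martingales are discussed in \cite{PX}.

\begin{proof}[Proof of Theorem \ref{two sides}]
Let $\M=L_\infty(0,1)\otimes M_2^{\otimes n}.$ As its $k$-th subalgebra, take the one generated by $L_\infty(0,1)$ and the first $k+1$ matrix factors. The matrices
$$\gamma_k=\begin{pmatrix}1&0\\0&-1\end{pmatrix}^{\otimes k}\otimes\begin{pmatrix}0&1\\1&0\end{pmatrix}\otimes1^{\otimes(n-k-1)},\quad0\leq k<n,$$
are anticommuting self-adjoint unitaries. For $h\in L_\infty(0,1),$ the elements $x_k=n^{-1/2}h\otimes\gamma_k$ are martingale differences with
$$|x|=|h|\otimes1,\qquad\|X\|_2=\|h\|_2,\qquad\|X\|_\infty=n^{-1/2}\|h\|_\infty=:\varepsilon_n.$$
Thus $\|x\|_{E(\M)}=\|h\|_E,$ while by \eqref{tail}
$$\tfrac12(\|h\|_2-\varepsilon_n)\leq\|X\|_{Z_E^2(\M\bar\otimes\ell_\infty)}\leq\|h\|_2+\varepsilon_n\|\chi_{(0,1)}\|_E.$$
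Letting $n\to\infty,$ we get $\|h\|_E\approx_E\|h\|_2$ for all bounded $h.$

For general $h,$ consider the truncations $h\chi_{\{|h|\leq j\}}.$ If $h\in E,$ they are bounded in $L_2,$ so $h\in L_2.$ If $h\in L_2,$ they form a Cauchy sequence in $E.$ Its limit is $h,$ because convergence in $E$ implies convergence in measure. Hence $E=L_2(0,1),$ with equivalent quasi-norms.
\end{proof}

\section{Disjointification: the $\Phi$-moment case}\label{modular section}

Proposition \ref{operators} reduces Theorem \ref{modular} to a statement about functions, which we prove by a truncation of Marcinkiewicz type. Unmarked integrals are over $(0,1).$

\begin{lemma}\label{truncation}
Let $\Psi:[0,\infty)\to[0,\infty]$ vanish at $0,$ and let $\Psi(s)/s^2$ be nondecreasing and left-continuous. If a linear operator $Q$ has norm at most $1$ on $L_2(0,1)$ and at most $2$ on $L_\infty(0,1),$ then
$$\int\Psi(|Qh|/4)\leq\int\Psi(|h|),\quad h\in L_2(0,1).$$
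\end{lemma}

\begin{proof}
Fix $t\geq0$ and let $A=\{|Qh|>4t\}.$ Splitting $h$ at the level $t,$ we get
$$\|\chi_AQh\|_2\leq\|h\chi_{\{|h|>t\}}\|_2+2t\,m(A)^{1/2}\leq\|h\chi_{\{|h|>t\}}\|_2+\tfrac12\|\chi_AQh\|_2.$$
This proves the assertion for $\Psi_t(s)=s^2\chi_{(t,\infty)}(s).$ A finite-valued $\Psi$ equals $\int_{[0,\infty)}\Psi_t\,d\rho(t),$ where $\rho([0,s))=\Psi(s)/s^2,$ so we may integrate in $t.$ In general, apply this to $\min\{\Psi(s),ns^2\}$ and let $n\to\infty.$
\end{proof}

\begin{proof}[Proof of Theorem \ref{modular}]
Again we may assume that the right hand sides are finite.

(i) Let $\Psi(r)=\sup_{s\geq0}(rs-\Phi(s)).$ Since $\Phi$ is $2$-concave,
$$\Psi(r)/r^2=\sup_{s\geq0}\big(s-\Phi(rs)/r^2\big)$$
is a supremum of continuous nondecreasing functions of $r.$ So Lemma \ref{truncation} applies to $\Psi$ and to the adjoint $Q$ of $T|_{L_2(0,1)}.$

Put $f_1=T(g\chi_{(0,1)})$ and $f_2=T(g\chi_{(1,\infty)}).$ Let $A_n=\{|f_1|\leq n\}$ and $w=\operatorname{sgn}(f_1)\Phi'(|f_1|)\chi_{A_n},$ where $\Phi'$ is the right derivative. Both $w$ and $\Psi(|w|)$ are bounded. Young's inequality, its equality case and Lemma \ref{truncation} give
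$$\int_{A_n}\Phi(|f_1|)+\int\Psi(|w|)=\int f_1\overline{w}=\int g\,\overline{Qw}\leq\int\Phi(4g)+\int\Psi(|w|).$$
Cancelling and letting $n\to\infty,$ we obtain $\int\Phi(|f_1|)\leq16\int\Phi(g).$ By Jensen's inequality and \eqref{tail},
$$\int\Phi(|f_2|)\leq\Phi(\|f_2\|_2)\leq4\Phi(\|X\|_{L_1+L_2}).$$
The assertion follows because $\tau(\Phi(|x|))=\int\Phi(f)$ and $\Phi(f)\leq2\Phi(|f_1|)+2\Phi(|f_2|).$

(ii) Jensen's inequality shows that $x\in L_2(\M)$ and
$$\Phi(\|X\|_2)\leq\Phi(\|x\|_2)\leq\tau(\Phi(|x|)).$$
Lemma \ref{truncation}, with $\Psi=\Phi$ and $Qh=\chi_{(0,1)}Rh,$ gives
\[\int\Phi(g)\leq4^q\int\Phi(g/4)\leq4^q\int\Phi(f)=4^q\,\tau(\Phi(|x|)).\qedhere\]
\end{proof}

\end{document}
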